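\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Sa}{\mathcal S_{\ast}}
\newcommand{\Ta}{\mathcal T_{\ast}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbf D}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\llrr}[1]{\langle\!\langle{#1}\rangle\!\rangle}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ho}{ho}
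\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{The order of the last higher homotopy operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every small category $\Gamma$ we determine which higher homotopy operation
is the last obstruction to rectifying homotopy-commutative $\Gamma$-diagrams of
pointed connected spaces. Vanishing of the $n$-th order operation ($n\geq1$)
always implies rectifiability if and only if the Baues--Wirsching dimension of
$\Gamma$ is at most $n+1$. Otherwise, there is a non-vanishing operation of order
$n+1$ on a diagram of highly connected finite-dimensional complexes, which are
finite if $\Gamma$ is. In particular, all homotopy-commutative
$\Gamma$-diagrams can be rectified if and only if $\Gamma$ has dimension at most two.
\end{abstract}
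\maketitle

\section{Introduction}

Toda brackets, Massey products and their higher analogues all measure the failure
of a homotopy-commutative diagram to come from a commutative one. Blanc and Markl
turned this principle into a definition in \cite{BM}. They consider diagrams
$\A:\Gamma\to\ho\Ta$ of pointed connected spaces, indexed by a \emph{lattice}: a
finite directed category with a weakly initial object, a weakly terminal object,
and exactly one arrow between these two. To $\A$ they attach an operation
$\llrr{\A}$, and their main theorem \cite[Theorem 3.8]{BM} says that $\llrr{\A}$
vanishes exactly when $\A$ can be rectified. If the longest chain in $\Gamma$ has
$l$ arrows, this is a condition of order $l-1$.

Our goal is to remove all the hypotheses on $\Gamma$, and to replace $l-1$ by the
best possible order. For any small category $\Gamma$ there are operations
$\llrr{\A}_{n}$, each of which is defined when the preceding one vanishes. Let
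$\cd\Gamma$ be the cohomological dimension of $\Gamma$ in the sense of Baues and
Wirsching. We prove in Theorem \ref{tmain} that, for each $n\geq 1$,
\begin{quote}
\emph{the vanishing of $\llrr{\A}_{n}$ is equivalent to the rectifiability of
$\A$, for all $\A:\Gamma\to\ho\Ta$, if and only if $\cd\Gamma\leq n+1$.}
\end{quote}
Thus the bound is sharp for each individual $\Gamma$. Moreover, every order $k$
with $2\leq k<\cd\Gamma$ is that of a non-vanishing operation on
finite-dimensional complexes of any prescribed connectivity. For a lattice,
$\cd\Gamma$ can be read off from the polyhedra of \cite{BM}, and it may be
arbitrarily much smaller than $l$.

Section \ref{cw} contains background material. In Section \ref{clast} we state the
theorem and prove that the bound on $\cd\Gamma$ is sufficient. Its necessity takes
two steps: in Section \ref{cpre} we exhibit an obstruction in a diagram of
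presheaves, and in Section \ref{csph} we convert presheaves into spaces without
losing it. Section \ref{cex} is devoted to examples.

\subsection{Notation}
We write $\Ta$ for the topological category of pointed connected CW complexes, and
$\Ss$, $\Sa$ for simplicial sets and pointed simplicial sets. Mapping spaces
between pointed objects consist of pointed maps. All categories have identities.
The nerve of $\Gamma$ is $N\Gamma$, and topological terms applied to a poset refer
to its nerve. Normalized integral chains are denoted by $C_{\ast}$. A
\emph{$\C$-module} is a functor from $\C$ to abelian groups, and $\DD(\C)$ is the
derived category of such modules. Complexes are graded homologically, and $[k]$
raises degrees by $k$.

\subsection{Earlier work on rectification}
Cooke \cite{Co} gave an obstruction theory for rectifying homotopy actions of
groups, and Dwyer, Kan and Smith \cite{DKS} extended it to arbitrary diagrams. Its
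cohomology groups were compared with those of Baues and Wirsching in \cite{BB};
see also \cite{HNP}. Blanc, Johnson and Turner related the last of these
obstructions to (the pointed form of) the operation of \cite{BM} in \cite{BJT1},
and gave an inductive construction of higher operations for a wider class of
directed categories in \cite{BJT2}.

For $n\geq2$, the sufficiency of $\cd\Gamma\leq n+1$ follows from this obstruction
theory, and we claim no novelty for it. The case $n=1$ is different, because the
first obstruction involves non-abelian fundamental groups; in fact, the statement
is then false for unpointed spaces (Example \ref{eidem}). This case, and the
necessity for all $n$ and $\Gamma$, are to our knowledge new. The closest
precedent we know for necessity is the theorem of Eilenberg and Mac Lane \cite{EM}
realizing third cohomology classes of a group as obstructions of outer actions. In
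the setting of Frobenius categories, K\"unzer \cite{K} gave a sufficient condition
on a finite poset for all diagrams to be rectifiable, and asked for a necessary
and sufficient one.

Two of our constructions have classical models. The poset of \S\ref{sj} is a
truncated and subdivided form of Segal's unravelling of a category \cite{S}. The
spaces of \S\ref{senc} are variants of those of Davis and Januszkiewicz \cite{DJ},
and the way we recover a presheaf from them was suggested by the localization
theorem in equivariant cohomology.

\section{Dimension and the $W$-construction}\label{cw}

We first recall the $W$-construction of Boardman and Vogt \cite{BV}, in the form
with identities, together with the cohomology theory which matches its cell structure.

\subsection{The cubical structure}\label{scube}
Let $\mathfrak C$ be the left adjoint of the homotopy coherent nerve
\cite[\S 1.1.5]{L}, and set
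$$
W\Gamma:=\mathfrak C(N\Gamma),\qquad W_{n}\Gamma:=\mathfrak C(\sk_{n+1}N\Gamma).
$$
We use the same names for the geometric realizations of these simplicial
categories. Each chain $\Phi=(f_{1},\dotsc,f_{k+1})$ of composable arrows, with
composite $f_{1}\dotsb f_{k+1}$, determines a $k$-cube $C[\Phi]$ of morphisms in
$W\Gamma$, whose oriented boundary is
\begin{equation}\label{ebd}
\sum_{i=1}^{k}(-1)^{i}\Bigl(C[\dotsc,f_{i}f_{i+1},\dotsc]
-C[f_{1},\dotsc,f_{i}]\circ C[f_{i+1},\dotsc,f_{k+1}]\Bigr).
\end{equation}
Call $\Phi$ \emph{nondegenerate} if it contains no identity. The category
$W_{k}\Gamma$ is obtained from $W_{k-1}\Gamma$ by freely attaching the $k$-cubes
of the nondegenerate chains; those of the degenerate chains lie in $W_{k-1}\Gamma$.
Hence the mapping spaces are CW complexes, whose cells are the composites of
nondegenerate cubes.

For an arrow $f$ of $\Gamma$, let $W(f)$ and $W_{n}(f)$ be the fibers over $f$ of
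the augmentations to $\Gamma$. The space $W(f)$ is contractible, and $W_{n}(f)$
contains its $n$-skeleton, so \emph{$W_{n}(f)$ is $(n-1)$-connected}. The
$(n+1)$-cells outside $W_{n}(f)$ are the nondegenerate $(n+1)$-cubes, composed on
either side with vertices.

We pass between coherent and strict diagrams by the following form of the
rectification theorem.

\begin{thm}[{\cite[Proposition 4.2.4.4]{L}}]\label{trect}
Let $\mathcal M$ be a combinatorial simplicial model category, $K$ a simplicial
set, and $\mathfrak C(K)\to\C$ a weak equivalence of small simplicial categories.
The $\infty$-category of $K$-diagrams in the underlying $\infty$-category of
$\mathcal M$ is equivalent to that of projectively cofibrant and fibrant
simplicial functors $\C\to\mathcal M$.
\end{thm}

\begin{remark}\label{rnat}
A natural transformation $P\to Q$ between $K$-diagrams in an $\infty$-category can
be built one simplex at a time. The obstruction to extending it over a
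nondegenerate $k$-simplex, with first vertex $u$ and last vertex $v$, is a map
$S^{k-1}\to\Map(Pu,Qv)$. If the transformation is to lift a given one $P\to Q'$
through $Q\to Q'$, the target is instead a homotopy fiber of
$\Map(Pu,Qv)\to\Map(Pu,Q'v)$.
\end{remark}

\begin{defn}[\cite{BW}]\label{dcd}
The category $\Tw\Gamma$ has the arrows of $\Gamma$ as objects, and a morphism
$f\to g$ is a pair $(\alpha,\beta)$ with $g=\beta f\alpha$. A
$\Tw\Gamma$-module $D$ is called a \emph{natural system}. Its cohomology
$H^{\ast}(\Gamma;D)=\operatorname{Ext}^{\ast}(\Z,D)$ is computed by the cochains
$b(f_{1},\dotsc,f_{k})\in D_{f_{1}\dotsb f_{k}}$ which vanish on degenerate
chains, with
\begin{multline*}
\delta b(f_{1},\dotsc,f_{k+1})=f_{1\ast}b(f_{2},\dotsc,f_{k+1})
+\sum_{i=1}^{k}(-1)^{i}b(\dotsc,f_{i}f_{i+1},\dotsc)\\
+(-1)^{k+1}f_{k+1}^{\ast}b(f_{1},\dotsc,f_{k}).
\end{multline*}
The \emph{dimension} $\cd\Gamma\leq\infty$ is the projective dimension of the
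constant natural system $\Z$.
\end{defn}

\section{The last obstruction}\label{clast}

From now on $\Gamma$ is an arbitrary small category.

\begin{defn}\label{dop}
Let $\A:\Gamma\to\ho\Ta$ be a functor. A \emph{rectification} of $\A$ is a functor
$\Gamma\to\Ta$ which becomes isomorphic to $\A$ in the homotopy category. An
\emph{$n$-realization} of $\A$ is a continuous functor $\B:W_{n}\Gamma\to\Ta$
which agrees with $\A$ on objects, and takes $W_{n}(f)$ into the homotopy class
$\A(f)$ for each $f$.

For $n\geq1$, restricting an $(n-1)$-realization to the boundaries of the
$n$-cubes gives an element of
$$
\prod_{\Phi}\ [\,\partial I^{n},\ \Map(\A u,\A v)\,],
$$
where $\Phi$ runs over the nondegenerate $(n+1)$-chains, from $u$ to $v$. The
\emph{$n$-th order operation} $\llrr{\A}_{n}$ is the set of all such elements. It
is \emph{defined} if it is non-empty, and it \emph{vanishes} if it has an element
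all of whose components are classes of constant maps.
\end{defn}

Thus $\llrr{\A}_{n}$ vanishes if and only if $\A$ has an $n$-realization, that is,
lifts to a coherent diagram on $\sk_{n+1}N\Gamma$. This depends only on the
isomorphism class of $\A$, and always holds for $n=1$. For a lattice of length
$l$ we have $W_{l-1}\Gamma=W\Gamma$, so by \cite[Proposition 3.6]{BM} the
operation $\llrr{\A}$ vanishes if and only if $\llrr{\A}_{l-1}$ does. The theorem
of Blanc and Markl is therefore statement (b) below, for a lattice and $n=l-1$.

\begin{thm}\label{tmain}
For any small category $\Gamma$ and any integers $n\geq1$, $r\geq0$, the following
are equivalent:
\begin{enumerate}
\item[(a)] $\cd\Gamma\leq n+1$.
\item[(b)] A diagram $\A:\Gamma\to\ho\Ta$ has a rectification if and only if
$\llrr{\A}_{n}$ vanishes.
\item[(c)] For diagrams $\A:\Gamma\to\ho\Ta$ of finite-dimensional $r$-connected
complexes, $\llrr{\A}_{n+1}$ vanishes whenever it is defined.
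\end{enumerate}
If $\Gamma$ is finite, it suffices to consider finite complexes in \textup{(c)}.
\end{thm}

\begin{cor}\label{ctwo}
Every diagram $\Gamma\to\ho\Ta$ has a rectification if and only if $\cd\Gamma\leq2$.
\end{cor}

A rectifiable diagram has $n$-realizations for all $n$, so (b) implies (c). In the
rest of this section we show that (a) implies (b). The proof that (c) implies (a)
is completed in \S\ref{send}.

\begin{defn}
An \emph{ideal} $\Pi$ in degree $n\geq1$ assigns to each map $a:X\to Y$ of $\Ta$ a
normal subgroup $\Pi(a)\subseteq\pi_{n}(\Map(X,Y),a)$, compatibly with change of
base point along paths and with composition on either side. An $n$-realization is
\emph{$\Pi$-coherent} if it carries each $\pi_{n}W_{n}(f)$ into $\Pi$.
\end{defn}

By \S\ref{scube}, it is enough to check this on the boundaries of the
$(n+1)$-cubes $C[\Phi]$. In particular, an $n$-realization is coherent for the
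trivial ideal exactly when it extends to $W_{n+1}\Gamma$. The next lemma is the
usual obstruction argument (cf.\ \cite{DKS,BB}), applied to a subquotient.

\begin{lemma}\label{lobs}
Suppose that $\cd\Gamma\leq n+1$, and let $\Pi'\subseteq\Pi$ be ideals in degree
$n$ with abelian quotients. Any $\Pi$-coherent $n$-realization $\B$ can be made
$\Pi'$-coherent by altering it on the $n$-cubes, relative to $W_{n-1}\Gamma$, by
elements of $\Pi$.
\end{lemma}

\begin{proof}
The groups $(\Pi/\Pi')(\B x)$ form a local system on the connected space
$W_{n}(f)$. It has trivial monodromy: for $n\geq2$ the space is simply connected,
and for $n=1$ loops act through conjugation by elements of $\Pi$. So it is a
single abelian group $D_{f}$. Composition in $W_{n}\Gamma$ makes $D$ a natural
system, and by the Hurewicz theorem $\B$ induces natural homomorphisms
$\B_{\ast}:H_{n}W_{n}(f)\to D_{f}$.

For an $(n+1)$-cell $e$ of $W(f)$ put $o(e):=\B_{\ast}[\partial e]$. This cellular
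cochain vanishes on boundaries, and on the cells of $W_{n}(f)$. Write
$o(\Phi):=o(C[\Phi])$, and evaluate $o$ on \eqref{ebd} with $k=n+2$. A composite
of two cubes of positive dimension lies in $W_{n}\Gamma$, and so contributes
nothing. The remaining terms say that $\delta o=0$ in the complex of Definition
\ref{dcd}.

Now alter $\B$ on each nondegenerate $n$-cube $C[\Psi]$ by an element $b(\Psi)$ of
$\Pi$. By \eqref{ebd} with $k=n+1$, the new class of $\partial C[\Phi]$ is again
in $\Pi$, and equals $(o+\delta b)(\Phi)$ modulo $\Pi'$. As
$H^{n+2}(\Gamma;D)=0$, we can make all these classes zero.
\end{proof}

For $n=1$ we need a filtration of the fundamental groups with abelian quotients.
This is where base points and connectedness are used.

\begin{lemma}\label{lfil}
There are ideals
$\pi_{1}=\Pi_{1}\supseteq\Pi_{2}\supseteq\dotsb\supseteq
\Pi_{\infty}=\bigcap_{k}\Pi_{k}$ in degree $1$ such that all the groups
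$\Pi_{k}/\Pi_{k+1}$ and $\Pi_{\infty}$ are abelian, and
$\pi_{1}\to\lim_{k}\pi_{1}/\Pi_{k}$ is onto.
\end{lemma}

\begin{proof}
Given $a:X\to Y$, let $P_{k}Y$ be the $k$-th Postnikov section of $Y$, let
$M_{k}:=\Map(X,P_{k}Y)$ be based at the image of $a$, and let $\Pi_{k}(a)$ be the
kernel of $\pi_{1}(\Map(X,Y),a)\to\pi_{1}M_{k}$. These are ideals, by naturality
of Postnikov sections. Since $X$ is connected and maps are pointed, the components
of $M_{1}$ are weakly contractible, so $\Pi_{1}=\pi_{1}$.

The fiber of $M_{k+1}\to M_{k}$ has the abelian fundamental group
$H^{k}(X,\ast;a^{\ast}\pi_{k+1}Y)$. Hence the kernel of
$\pi_{1}M_{k+1}\to\pi_{1}M_{k}$ is abelian, and so is its subgroup
$\Pi_{k}/\Pi_{k+1}$. The other two assertions follow from the Milnor exact
sequence of groups \cite[IX.3.1]{BK}
$$
1\to{\lim}^{1}\,\pi_{2}M_{k}\to\pi_{1}(\Map(X,Y),a)\to\lim\pi_{1}M_{k}\to1,
$$
since $\lim\pi_{1}/\Pi_{k}$ is a subgroup of $\lim\pi_{1}M_{k}$.
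\end{proof}

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)}]
Suppose first that $n\geq2$, and that an $n$-realization is given. Lemma
\ref{lobs}, with $\Pi=\pi_{n}$ and $\Pi'=0$, yields an $(n+1)$-realization which
agrees with it on $W_{n-1}\Gamma$. The hypothesis also holds for $n+1$, so we may
continue. The resulting sequence is eventually constant on each $W_{k}\Gamma$, and
defines a functor on $W\Gamma$. Theorem \ref{trect}, applied to
$W\Gamma\to\Gamma$, gives a rectification.

For $n=1$ it now suffices to find a $2$-realization. Start with any
$1$-realization $\B_{1}$. Lemmas \ref{lobs} and \ref{lfil} give $\Pi_{k}$-coherent
$1$-realizations $\B_{k}$, all equal on $W_{0}\Gamma$. On a given $1$-cube,
$\B_{k}$ differs from $\B_{1}$ by an element $z_{k}\in\pi_{1}$, and
$z_{k+1}\equiv z_{k}$ modulo $\Pi_{k}$. By Lemma \ref{lfil} there is a $z$ with
$z\equiv z_{k}$ modulo $\Pi_{k}$ for all $k$. Alter $\B_{1}$ by such a $z$ on each
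nondegenerate $1$-cube. The result is $\Pi_{k}$-coherent for all $k$, and thus
$\Pi_{\infty}$-coherent. A last application of Lemma \ref{lobs}, to the abelian
ideal $\Pi_{\infty}$, makes it extend to $W_{2}\Gamma$.
\end{proof}

\section{A diagram of presheaves}\label{cpre}

Fix $n\geq1$. We shall construct a diagram of presheaves on a poset $J$, coherent
over $\sk_{n+1}N\Gamma$, whose chain complexes can be rectified only if
$\cd\Gamma\leq n+1$.

\subsection{The poset $J$}\label{sj}
A \emph{color} is a non-empty subset $c$ of the ordered set $\{0,\dotsc,n+1\}$.
Let $J=J(\Gamma)$ be the set of pairs $j=(c,\phi)$, where $c$ is a color and
$\phi:c\to\Gamma$ is a functor, ordered by restriction. Its nerve has dimension at
most $n+1$, and it is finite if $\Gamma$ is. Setting $\lambda j:=\phi(\max c)$
defines a functor $\lambda:J\to\Gamma$.

For $g:u\to v$, let $\F(g)$ be the poset of triples $(j,\alpha,\beta)$, where
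$u\xrightarrow{\alpha}\lambda j\xrightarrow{\beta}v$ is a factorization of $g$. A
relation in $\F(g)$ is a relation $j\leq j'$ whose image under $\lambda$ is
compatible with the factorizations. Thus $\F$ is a functor on $\Tw\Gamma$, and
$\dim\F(g)\leq n+1$.

\begin{lemma}\label{lconn}
Each $\F(g)$ is $n$-connected.
\end{lemma}

\begin{proof}
Let $\C$ be the category of all factorizations $u\to w\to v$ of $g$. Retaining
only the factorization at $\max c$ defines a map of posets $J(\C)\to\F(g)$. Given
$x=((c,\phi),\alpha,\beta)$, consider the elements $y$ of $J(\C)$ whose image is
$\leq x$. Adjoining to $y$ the vertex $\max c$, with value $(\alpha,\beta)$, is an
order-preserving operation $y\mapsto y^{+}$ on these elements, and
$y\leq y^{+}\geq(\{\max c\},(\alpha,\beta))$. So they form a contractible poset,
and $J(\C)\simeq\F(g)$ by Quillen's Theorem A \cite{Q}.

Now $J(\C)$ is the face poset of the regular cell complex $L_{n+1}(\C)$, where
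$L_{k}(\C)$ has one simplex for each functor to $\C$ from a non-empty subset of
$\{0,\dotsc,k\}$. We claim that $L_{k}(\C)$ is $(k-1)$-connected for any category
$\C$ with an initial object $a_{0}$. This is clear for $k=0$. The simplices not
involving $0$ form a copy of $L_{k-1}(\C)$, and $L_{k}(\C)$ is obtained from it by
attaching a cone along $L_{k-1}(a/\C)\to L_{k-1}(\C)$ for each object $a$. For
$a=a_{0}$ this map is an isomorphism. Collapsing that cone gives
$$
L_{k}(\C)\simeq\bigvee_{a\neq a_{0}}\Sigma L_{k-1}(a/\C).
$$
Each $a/\C$ has an initial object, so the claim follows by induction. It applies
to the category of factorizations, in which $u=u\to v$ is initial.
\end{proof}

Put $C:=C_{\ast}\F$ and $D:=H_{n+1}\F$. We obtain an exact sequence of natural systems
\begin{equation}\label{eres}
0\to D\to C_{n+1}\to\dotsb\to C_{0}\to\Z\to0 .
\end{equation}
Each $C_{k}$ is projective: it is the sum, over $j_{0}<\dotsb<j_{k}$, of the
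modules represented by the arrows $\lambda j_{0}\to\lambda j_{k}$.

\subsection{The category $\E$}\label{se}
For an object $v$ of $\Gamma$, let $\Lambda_{v}$ be the presheaf of sets
$\Gamma(\lambda-,v)$ on $J$, and let $J_{v}$ be its poset of elements
$p=(j,\,f:\lambda j\to v)$. A simplicial presheaf on $J$ with a map to
$\Lambda_{v}$ is the same thing as a simplicial presheaf on $J_{v}$. An arrow
$g:v\to w$ induces a map $J_{v}\to J_{w}$, written $p\mapsto gp$.

The category $\E$ has as objects the elements of all the $J_{v}$. A morphism from
$p\in J_{v}$ to $p'\in J_{w}$ is an arrow $g:v\to w$ with $p'\leq gp$. The functor
$\rho:\E\to\Tw\Gamma$, $\rho(j,f):=f$, restricts over each $v$ to a functor
$\rho_{v}:J_{v}\op\to(\Gamma/v)\op$. Let $\rho_{!}$ and $\rho_{v!}$ be the derived
left Kan extensions. Then
\begin{equation}\label{ebc}
\rho_{!}\Z\simeq C\qquad\text{and}\qquad
\rho_{v!}(M|_{J_{v}\op})\xrightarrow{\ \simeq\ }(\rho_{!}M)|_{(\Gamma/v)\op}.
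\end{equation}
Indeed, for $g:u\to v$, $(\rho_{!}M)(g)$ is a homotopy colimit over the category
of factorizations
$u\xrightarrow{\alpha}\lambda j\xrightarrow{f}v'\xrightarrow{h}v$ of $g$. The
subcategory where $h=\Id$ is $\F(g)\op$, and it computes $\rho_{v!}$. Its
inclusion is homotopy cofinal, since composing $h$ with $f$ is a left adjoint;
this adjoint is natural in $g$.

\subsection{The diagram $X$}\label{sx}
Let $\lambda_{!}$ be left adjoint to the restriction $\lambda^{\ast}$ between the
$\infty$-categories of presheaves of spaces on $\Gamma$ and on $J$. Write
$y_{v}:=\Gamma(-,v)$, so that $\Lambda_{v}=\lambda^{\ast}y_{v}$, and put
$U_{v}:=\lambda_{!}\Lambda_{v}$. The counit $\gamma:U_{v}\to y_{v}$ is natural in
$v$, and its fiber over $g\in y_{v}(u)$ is $\F(g)$. By the Yoneda lemma, Remark
\ref{rnat} and Lemma \ref{lconn}, the transformation $\gamma$ has a section
$\zeta:y\to U$ over $\sk_{n+1}N\Gamma$.

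Over this skeleton, $\lambda^{\ast}\gamma$ therefore has two sections: the unit
$\eta$, and $\lambda^{\ast}\zeta$. Let $X$ be the homotopy coequalizer of
$$
\eta,\ \lambda^{\ast}\zeta:\ \Lambda\rightrightarrows\lambda^{\ast}U .
$$
By Theorem \ref{trect}, we may take $X$ to be a simplicial functor
$W_{n}\Gamma\to\Ss^{J\op}$.

We have $\pi_{0}X_{v}=\Lambda_{v}$, and the component $X_{v}(p)$ indexed by
$p=(j,f)$ is equivalent to $\F(f)$ with one arc attached. Since $n\geq1$, the
homology groups of these components are $\E$-modules. By the Mayer--Vietoris
sequence, the only ones in positive degrees are
\begin{equation}\label{ehom}
H_{1}X=\Z\qquad\text{and}\qquad H_{n+1}X=\rho^{\ast}D .
\end{equation}
We denote by $\tau$ the truncation of chain complexes which retains the homology
in degrees $1,\dotsc,n+1$.

\begin{prop}\label{palg}
Suppose that there are a complex $M$ of $\E$-modules and isomorphisms
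$M|_{J_{v}\op}\cong\tau C_{\ast}X_{v}$ in $\DD(J_{v}\op)$, for all $v$, which
together induce isomorphisms of $\E$-modules in homology. Then $\cd\Gamma\leq n+1$.
\end{prop}

\begin{proof}
By \eqref{ehom}, $M$ is the cone on a morphism $\theta:\Z\to\rho^{\ast}D[n+1]$ in
$\DD(\E)$, its $k$-invariant. We first identify the restriction of $\theta$ to
$J_{v}\op$. The complex $C_{\ast}X_{v}$ is the cone on
$$
\eta-\rho_{v}^{\ast}\zeta:\ \Z\to\rho_{v}^{\ast}C,
$$
where $\eta$ is now the unit for $\rho_{v!}$, and $\zeta$ is a section of the
augmentation $\gamma:C\to\Z$ in $\DD((\Gamma/v)\op)$. This difference is killed by
$\rho_{v}^{\ast}\gamma$, so it lifts through $\iota:D[n+1]\to C$ to a unique
$\theta_{v}:\Z\to\rho_{v}^{\ast}D[n+1]$. By the octahedral axiom,
$\tau C_{\ast}X_{v}$ is the cone on $\theta_{v}$. Thus $\theta$ restricts to
$\theta_{v}$, up to a sign.

The adjoint $\theta_{v}^{\sharp}:C\to D[n+1]$, a morphism of
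$\DD((\Gamma/v)\op)$, satisfies $\iota\theta_{v}^{\sharp}=\Id-\zeta\gamma$. Since
$\zeta\gamma$ factors through $\Z$, we see that $\theta_{v}^{\sharp}$ induces the
identity on $H_{n+1}$. By \eqref{ebc}, the adjoint $\theta^{\sharp}:C\to D[n+1]$
of $\theta$ in $\DD(\Tw\Gamma)$ is then an isomorphism on $H_{n+1}$.

As $C$ is a bounded complex of projectives, $\theta^{\sharp}$ is represented by a
map $C_{n+1}\to D$, and this map restricts to an automorphism of $D$. Hence
$C_{n+1}/D$ is projective, and \eqref{eres} yields a projective resolution of $\Z$
of length $n+1$.
\end{proof}

\section{Products of spheres}\label{csph}

We now associate to each simplicial presheaf $X$ on $J$ a highly connected space
$E(X)$, from which $\tau C_{\ast}X$ can be recovered. The recovery will use only
the space $E(X)$ and finitely many of its cohomology classes. It can therefore be
applied to any realization of the homotopy diagram $E(X_{v})$, whether or not this
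comes from presheaves.

\subsection{The space $E(X)$}\label{senc}
Let $I$ be a finite ordered set containing exactly $2n+3$ indices of each color.
Choose an even integer $\mu\geq|I|+3n+5+r$, and for $s\in I$ let $m_{s}$ be $\mu$
times a power of $2$, using a different power for each $s$. For $j=(c,\phi)$ let
$I(j)$ be the set of indices whose color is a subset of $c$, and put
$$
S_{j}:=\prod_{s\in I(j)}S^{m_{s}},\qquad\text{where }S^{m}:=\Delta[m]/\partial\Delta[m].
$$
The inclusions of subproducts make this a functor $J\to\Sa$. For
$X\in\Ss^{J\op}$, let $E(X)$ be the diagonal of the bar construction
$$
[k]\ \longmapsto\ \bigvee_{j_{0}\leq\dotsb\leq j_{k}}S_{j_{0}}\wedge X(j_{k})_{+}\,.
$$
This is a simplicial functor $E:\Ss^{J\op}\to\Sa$.

Suppose that each $X(j)$ is weakly equivalent to a complex of dimension at most
$n+1$. The bar construction is built by attaching the spaces
$\Delta[k]_{+}\wedge S_{j_{0}}\wedge X(j_{k})_{+}$ along $\partial\Delta[k]$, for
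$j_{0}<\dotsb<j_{k}$, and here $k\leq n+1$. So $E(X)$ is equivalent to a
finite-dimensional CW complex whose cells, apart from the base point, have
dimensions of the form
\begin{equation}\label{ecells}
a\mu+i,\qquad a\geq1,\quad 0\leq i\leq2n+2 .
\end{equation}
In particular it is $r$-connected. If $J$ is finite and each $X(j)$ is equivalent
to a finite complex of dimension at most $n+1$, this complex can be taken finite.

\subsection{Labels}\label{slab}
For $p=(j,f)\in J_{v}$ write $I(p):=I(j)$ and $S_{p}:=S_{j}$. For $s\in I(p)$,
exactly one element $p_{s}\leq p$ of $J_{v}$ has the color of $s$; we think of it
as a label on the $s$-th sphere. Let $R_{v}$ be the free abelian group on the set
$J_{v}$, and put
$$
K_{v}:=\prod_{s\in I}K(R_{v},m_{s}),\qquad\text{where }K(R,m):=R\otimes\tilde\Z[S^{m}].
$$
This is a strict $\Gamma$-diagram of pointed Kan complexes. Define $S_{p}\to K_{v}$
by giving the image of $(z_{s})$ the coordinate $p_{s}\otimes z_{s}$ for
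$s\in I(p)$, and $0$ for the other $s$. These maps are compatible with the
inclusions $S_{p}\subseteq S_{p'}$. For any presheaf $X$ over $\Lambda_{v}$, they
assemble to a map
$$
x=(x_{s})_{s\in I}:E(X)\to K_{v}.
$$
It is natural for maps of presheaves which cover a map
$\Lambda_{v}\to\Lambda_{w}$ induced by an arrow of $\Gamma$.

\subsection{The complexes $G(Y)$}\label{sdec}
Let $Q_{v}$ be the polynomial ring over $\Z$ on variables $t_{a}$ ($a\in J_{v}$),
and let $\bar Q_{v}:=Q_{v}/\Z\cdot1$, a free abelian group. Define homomorphisms
$\kappa_{a}:Q_{v}\otimes R_{v}\to\bar Q_{v}$ and $\nu:Q_{v}\otimes R_{v}\to\Z$ by
$$
\kappa_{a}(q\otimes b):=(1+t_{b}-t_{a})\,q,\qquad\nu(q\otimes b):=q(0)
\qquad(a,b\in J_{v}).
$$
They commute with the substitutions $t_{a}\mapsto t_{ga}$, even when $g$
identifies distinct labels. Nevertheless, $\kappa$ detects equality of labels:
\begin{enumerate}
\item[($\ast$)] \emph{If $a=b$, then $\kappa_{a}(-\otimes b)$ is onto, with kernel
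$\Z\cdot1$. If $a\neq b$, it is injective, with torsion-free cokernel.}
\end{enumerate}
The second assertion holds because, over any field, a non-zero multiple of
$1+t_{b}-t_{a}$ is not constant.

Now let $x:Y\to K_{v}$ be any map of pointed simplicial sets, and let
$p\in J_{v}$. For each $k$-simplex $y$ of $Y$ and each $s\in I$, define a complex
in degrees $0$ and $-1$:
$$
T^{p}_{s}(y):=\begin{cases}
Q_{v}\xrightarrow{\ \kappa_{p_{s}}(-\otimes x_{s}y)\ }K(\bar Q_{v},m_{s})_{k}
&\text{if }s\in I(p),\\[2mm]
K(\Z,m_{s})_{k}\longrightarrow0&\text{if }s\notin I(p).
\end{cases}
$$
For $p'\leq p$ there is a chain map $T^{p}_{s}(y)\to T^{p'}_{s}(y)$. It is given
by $\nu(-\otimes x_{s}y)$ in degree $0$ if $s\in I(p)\setminus I(p')$, and is the
identity otherwise. These maps are functorial in $p$. Let $G^{+}(Y)(p)$ be the
total complex of the simplicial chain complex
$$
[k]\ \longmapsto\ \bigoplus_{y\in Y_{k}}\ \bigotimes_{s\in I}T^{p}_{s}(y),
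$$
with degrees lowered by $\sum_{s}m_{s}$, and let $G(Y):=G^{+}(Y)/G^{+}(\ast)$.
This is a complex of $J_{v}\op$-modules, with two formal properties.

\begin{enumerate}
\item[(G1)] $G$ takes weak equivalences over $K_{v}$ to quasi-isomorphisms.
Indeed, the degree in $\bigotimes T^{p}_{s}$ gives a finite filtration, whose
quotients are the chains of $\tilde\Z[Y]$ tensored with fixed free simplicial
abelian groups.
\item[(G2)] Given $g:v\to w$, a map $Y\to Y'$ covering $K_{v}\to K_{w}$ induces
maps $G(Y)(p)\to G(Y')(p')$ for $p'\leq gp$. More generally, for any simplicial
set $L$, a map $L_{+}\wedge Y\to Y'$ covering $K_{v}\to K_{w}$ induces
$C_{\ast}L\otimes G(Y)(p)\to G(Y')(p')$ by means of the shuffle map. These maps
are compatible with composition.
\end{enumerate}

\begin{lemma}\label{lwin}
Let $p,p'\in J_{v}$. In the range $-2n-1\leq i\leq n+1$ we have
$$
H_{i}\,G(S_{p'})(p)\cong\begin{cases}\Z&\text{if }i=0\text{ and }p\leq p',\\
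0&\text{otherwise,}\end{cases}
$$
with generators which are preserved by the maps induced by changing $p$, $p'$ or $v$.
\end{lemma}

\begin{proof}
By the Eilenberg--Zilber theorem, $G^{+}(S_{p'})(p)\simeq\bigotimes_{s}Z_{s}$,
naturally. Here $Z_{s}$ is formed from $T^{p}_{s}$ alone, over $S^{m_{s}}$ if
$s\in I(p')$ and over a point otherwise, with degrees lowered by $m_{s}$. The
homology of $Z_{s}$ is as follows.
\begin{enumerate}
\item[(i)] If $s\notin I(p)$, it is $\Z$ in degree $0$, and also in degree $m_{s}$
when $s\in I(p')$.
\item[(ii)] If $s\in I(p)\setminus I(p')$, it is $Q_{v}$ in degree $-m_{s}$ and
$\bar Q_{v}$ in degree $-1$.
\item[(iii)] If $s\in I(p)\cap I(p')$, it is $Q_{v}$ in degree $-m_{s}$,
$\bar Q_{v}$ in degree $m_{s}-1$, and the kernel and cokernel of
$\kappa_{p_{s}}(-\otimes p'_{s})$ in degrees $0$ and $-1$ respectively.
\end{enumerate}
All these groups are torsion-free by ($\ast$), so the homology of the product is
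their tensor product. A typical summand has degree $\sum e_{s}m_{s}-b$, where
$e_{s}\in\{-1,0,1\}$ and $0\leq b\leq|I|$. Unless all the $e_{s}$ are zero we have
$|\sum e_{s}m_{s}|\geq\mu$, and the degree lies outside $[-2n-2,n+1]$.

Call $s$ \emph{bad} if it falls under (ii), or under (iii) with
$p_{s}\neq p'_{s}$. By ($\ast$), the part of $H_{\ast}Z_{s}$ with $e_{s}=0$ lies
in degree $-1$ if $s$ is bad, and is $\Z$ in degree $0$ otherwise. If $p\leq p'$,
no index is bad, and we get $\Z$ in degree $0$. If $p\not\leq p'$, all $2n+3$
indices of the color of $p$ are bad, so there is no homology in $[-2n-2,n+1]$. The
latter argument also applies to $G^{+}(\ast)(p)$. Passing to the quotient gives
the stated groups.

For $p\leq p'$, take as generator the product of the following classes:
$[S^{m_{s}}]\otimes1$ for $s\in I(p)$, and the fundamental class of $K(\Z,m_{s})$
over the base point for $s\notin I(p)$. The maps in question are tensor products
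of maps of the $Z_{s}$. Enlarging $p'$ or applying an arrow of $\Gamma$ clearly
preserves these classes. When $p$ is decreased and $s$ leaves $I(p)$, the first
class goes to the second, because $\nu(1\otimes p'_{s})=1$.
\end{proof}

\begin{prop}\label{pdec}
Let $X$ be a presheaf over $\Lambda_{v}$ whose values are weakly equivalent to
complexes of dimension at most $n+1$. There is a zigzag of quasi-isomorphisms of
complexes of $J_{v}\op$-modules
$$
\tau G(E(X))\simeq\tau C_{\ast}X,
$$
natural for maps of such presheaves which cover arrows of $\Gamma$.
\end{prop}

\begin{proof}
Write $H(p,p'):=G(S_{p'})(p)$. The $k$-simplices of $E(X)$ form a wedge of copies
of $(S_{p_{0}})_{k}$, indexed by a chain $p_{0}\leq\dotsb\leq p_{k}$ in $J_{v}$
and a $k$-simplex of $X(p_{k})$. So the Eilenberg--Zilber theorem gives a natural
quasi-isomorphism
$$
G(E(X))(p)\simeq C_{\ast}X\otimes^{\mathbb L}_{J_{v}}H(p,-),
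$$
where the right side is the bar construction. Consider the natural maps
$$
H\longleftarrow\tau_{\geq0}H\longrightarrow H_{0}H .
$$
By Lemma \ref{lwin}, the cone of the first has homology in degrees $\leq-2n-2$,
and the fiber of the second has homology in degrees $\geq n+2$. The normalized bar
construction has length at most $n+1$, and each $C_{\ast}X(p')$ is equivalent to a
free complex in degrees $0,\dotsc,n+1$. After tensoring with $C_{\ast}X$, the cone
therefore has homology in degrees $\leq0$, and the fiber still in degrees
$\geq n+2$. Both maps thus become quasi-isomorphisms on applying $\tau$.

Finally, Lemma \ref{lwin} identifies $H_{0}H(p,-)$ naturally with the
$J_{v}$-module represented by $p$. So
$C_{\ast}X\otimes^{\mathbb L}_{J_{v}}H_{0}H(p,-)\simeq C_{\ast}X(p)$.
\end{proof}

\subsection{Proof that (c) implies (a)}\label{send}
Let $X$ be the diagram of \S\ref{sx}. Then $v\mapsto|E(X_{v})|$ is an
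$n$-realization of a diagram $\A:\Gamma\to\ho\Ta$, so $\llrr{\A}_{n+1}$ is
defined. By \S\ref{senc}, the values of $\A$ are equivalent to finite-dimensional
$r$-connected complexes, which are finite if $\Gamma$ is. Suppose that
$\llrr{\A}_{n+1}$ vanishes. We shall verify the hypothesis of Proposition \ref{palg}.

By Theorem \ref{trect} there are a projectively cofibrant and fibrant simplicial
functor $Y:W_{n+1}\Gamma\to\Sa$ and isomorphisms $h_{v}:Y_{v}\cong E(X_{v})$ in
$\ho\Sa$, natural in $v$. By \eqref{ecells}, for all $v$ and $w$ we have
\begin{equation}\label{erig}
\pi_{i}\Map(Y_{v},K_{w})=\prod_{s}\tilde H^{m_{s}-i}(Y_{v};R_{w})=0
\qquad(1\leq i\leq n+1).
\end{equation}
The classes $xh_{v}\in[Y_{v},K_{v}]$ are natural in the homotopy category. By
\eqref{erig} and Remark \ref{rnat}, they extend to a transformation over
$\sk_{n+2}N\Gamma$. By Theorem \ref{trect}, this is represented by a strict map of
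$W_{n+1}\Gamma$-diagrams $Y\to K$.

Let $\D$ be the differential graded category of chains on the simplicial category
$W_{n+1}\Gamma\times_{\Gamma}\E$. By (G2), the complexes $G(Y_{v})(p)$ form a
$\D$-module. As $\D$ lies in non-negative degrees, $M':=\tau G(Y)$ is a
$\D$-module too.

We next compare $M'$ with $X$. Each $h_{v}$ lifts to an isomorphism in
$\ho(\Sa/K_{v})$. So (G1) and Proposition \ref{pdec} give isomorphisms
\begin{equation}\label{ecomp}
M'|_{J_{v}\op}\cong\tau G(E(X_{v}))\cong\tau C_{\ast}X_{v}
\qquad\text{in }\DD(J_{v}\op).
\end{equation}
Let $g:v\to w$ be an arrow, and let $Y_{g}$, $X_{g}$ be the maps assigned to the
vertex $C[g]$. The relation $h_{w}Y_{g}=E(X_{g})h_{v}$ holds in $\ho\Sa$. Since
$\pi_{1}\Map(Y_{v},K_{w})=0$, the forgetful functor $\ho(\Sa/K_{w})\to\ho\Sa$ is
injective on morphisms out of $Y_{v}$, so the relation holds over $K_{w}$ as well.
The action of $g$ on $G$ consists of a map $G(Y_{v},x)(p)\to G(Y_{v},gx)(gp)$,
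which is natural in the space over $K_{v}$, followed by the map induced by $Y_{g}$
over $K_{w}$. Together with the naturality in Proposition \ref{pdec}, this shows
that \eqref{ecomp} induces isomorphisms of $\E$-modules in homology.

It remains to replace $\D$ by the linearization $\Z\E$ of $\E$. The spaces
$W_{n+1}(g)$ are $n$-connected, so the kernel of the augmentation $\D\to\Z\E$ has
homology in degrees $\geq n+1$. As $M'$ has homology in degrees $\geq1$, the fiber of
$$
M'\longrightarrow\Z\E\otimes^{\mathbb L}_{\D}M'
$$
has homology in degrees $\geq n+2$. Hence
$M:=\tau(\Z\E\otimes^{\mathbb L}_{\D}M')$ is a complex of $\E$-modules which is
quasi-isomorphic to $M'$ as a $\D$-module. Proposition \ref{palg} now gives
$\cd\Gamma\leq n+1$. This completes the proof of Theorem \ref{tmain}.\qed

\begin{remark}\label{runp}
For $n\geq2$, Theorem \ref{tmain} holds for arbitrary unpointed CW complexes too.
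The proof of sufficiency made no use of base points in this case. For necessity,
take $r\geq n+1$: by Remark \ref{rnat}, an unpointed $(n+1)$-realization of the
diagram $\A$ above can be given coherent base points.
\end{remark}

\section{Lattices and other examples}\label{cex}

We first make the theorem explicit in the setting of \cite{BM}. Let $\Gamma$ be a
finite directed category. For a non-identity arrow $f$, let $b\PP_{f}\subset W(f)$
be the subcomplex of decomposable morphisms. When $f$ is the maximal arrow of a
lattice, this is the \emph{basis} on which $\llrr{\A}$ is defined. When $f$ is a
relation $u<v$ in a poset, it is homeomorphic to the order complex of the open
interval $(u,v)$. For computations of the dimension of posets, see \cite{M,HP}.

\begin{cor}\label{clat}
Let $\Gamma$ be a finite directed category, and $n\geq1$. The vanishing of
$\llrr{\A}_{n}$ implies rectifiability for all $\A:\Gamma\to\ho\Ta$ if and only if
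$H^{k}(b\PP_{f};\Z)=0$ for all $f$ and all $k\geq n$. In particular, every $\A$ is
rectifiable if and only if each component of each $b\PP_{f}$ is acyclic.
\end{cor}

\begin{proof}
The category $\Tw\Gamma$ is finite and directed. So every natural system has a
finite filtration whose quotients are each concentrated at a single arrow $f$,
and any abelian group $R$ occurs as the value of such a system $D$. If $f$ is an
identity, $D$ has no cohomology in positive degrees. Otherwise, \eqref{ebd}
identifies its cochains with the cellular cochains of $(W(f),b\PP_{f})$, shifted
by one. Since $W(f)$ is contractible,
$$
H^{k+2}(\Gamma;D)\cong\tilde H^{k}(b\PP_{f};R).
$$
By the universal coefficient theorem, the stated condition is thus equivalent to
$\cd\Gamma\leq n+1$.
\end{proof}

\begin{example}
Let $\Gamma$ be the product of $k\geq2$ copies of $\{0<1<\dotsb<a\}$, where
$a\geq1$. This is a lattice of length $ka$, so the condition of \cite{BM} has
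order $ka-1$. An open interval in $\Gamma$ is a sphere $S^{i-2}$ if the closed
interval is Boolean of rank $i$, and is contractible otherwise. So the optimal
order is $k-1$, whatever the value of $a$.
\end{example}

\begin{example}
If $\Gamma$ is a group, $\Tw\Gamma$ is equivalent to $\Gamma$, and $\cd\Gamma$ is
the usual cohomological dimension. It is infinite for a non-trivial finite group.
For all $n\geq1$ and $r$, such a group therefore has a homotopy action on a finite
$r$-connected complex which has an $n$-realization, but no $(n+1)$-realization.
\end{example}

\begin{example}\label{eidem}
Base points are essential in Corollary \ref{ctwo}. Let $\Gamma$ be the monoid
$\{1,e\}$ with $e^{2}=e$. The natural system represented by $1$ maps onto $\Z$,
and the kernel is concentrated at $e$. There it is a $\Z$-free module over
$\Z[\Gamma\times\Gamma]\cong\Z^{4}$, and hence projective. So $\cd\Gamma\leq1$,
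and we recover the classical fact that pointed homotopy idempotents on connected
complexes split. On the other hand, Freyd and Heller \cite{FH} constructed an
unpointed homotopy idempotent which does not split, and so has no rectification.
\end{example}

When $\cd\Gamma=\infty$, Theorem \ref{tmain} says that no single operation decides
rectifiability. We close by showing that all of them together may fail to do so.

\begin{prop}
Let $\Gamma$ be the category indexing augmented simplicial objects without
degeneracies. There is a diagram $\A:\Gamma\to\ho\Ta$ with no rectification, for
which $\llrr{\A}_{n}$ vanishes for every $n$.
\end{prop}

\begin{proof}
Let $T=\bigcup_{k}(S^{1})^{k}$, with its standard classes $e_{i}\in H^{1}(T;\Z)$,
and let $t$ be the fundamental class of $K(\Z,2)$. For $k\leq\infty$, let $Y_{k}$
be the homotopy fiber of the map
$$
T\times K(\Z,2)\longrightarrow\prod_{i=1}^{k}K(\Z/3^{i},i+2)
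$$
whose $i$-th component is $(2t-e_{1}e_{2})\,e_{3}\dotsb e_{i+2}$. Then
$Y_{k}\to T$ is an isomorphism on $\pi_{1}$. For finite $k$ it has a homotopy
section: take $t=ae_{1}e_{2}$, where $2a\equiv1$ modulo $3^{k}$. For $k=\infty$ it
has none, since the coefficient $a$ of $e_{1}e_{2}$ in $t$ would have to satisfy
all these congruences.

Choose a simplicial free group $F_{\bullet}$ which models $\Omega T$, so that the
homotopy colimit of $BF_{\bullet}$ is $T$. Each $BF_{q}$ is equivalent to a wedge
of circles. Hence the homomorphisms $F_{q}\to\pi_{1}T$ define a diagram $\A_{k}$
in $\ho\Ta$, namely $BF_{\bullet}$ augmented to $Y_{k}$. A strict diagram of
pointed aspherical spaces is determined up to weak equivalence by its fundamental
groups. So $\A_{k}$ is rectifiable if and only if some map $T\to Y_{k}$ induces the
given isomorphism on $\pi_{1}$, that is, if and only if $k$ is finite.

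Let $\A:=\A_{\infty}$. The fiber of $Y_{\infty}\to Y_{k}$ is $(k+1)$-connected, so
the fibers of $\Map(BF_{q},Y_{\infty})\to\Map(BF_{q},Y_{k})$ are $k$-connected. By
Remark \ref{rnat}, a coherent augmentation to $Y_{k}$ can be lifted far enough to
give a $k$-realization of $\A$. This holds for every $k$.
\end{proof}

\begin{thebibliography}{BJT2}

\bibitem[BB]{BB}
H.-J.~Baues \& D.~Blanc,
``Comparing cohomology obstructions'',
\textit{J.\ Pure Appl.\ Alg.} \textbf{215} (2011), pp.\ 1420--1439.

\bibitem[BW]{BW}
H.-J.~Baues \& G.~Wirsching,
``Cohomology of small categories'',
\textit{J.\ Pure Appl.\ Alg.} \textbf{38} (1985), pp.\ 187--211.

\bibitem[BJT1]{BJT1}
D.~Blanc, M.W.~Johnson \& J.M.~Turner,
``Higher homotopy operations and cohomology'',
\textit{J.\ K-Theory} \textbf{5} (2010), pp.\ 167--200.

\bibitem[BJT2]{BJT2}
D.~Blanc, M.W.~Johnson \& J.M.~Turner,
``A constructive approach to higher homotopy operations'', arXiv:1809.07495.

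\bibitem[BM]{BM}
D.~Blanc \& M.~Markl,
``Higher homotopy operations'',
\textit{Math.\ Z.} \textbf{245} (2003), pp.\ 1--29; arXiv:math/0207082.

\bibitem[BV]{BV}
J.M.~Boardman \& R.M.~Vogt,
\textit{Homotopy Invariant Algebraic Structures on Topological Spaces},
Springer Lec.\ Notes Math.\ \textbf{347}, 1973.

\bibitem[BK]{BK}
A.K.~Bousfield \& D.M.~Kan,
\textit{Homotopy Limits, Completions and Localizations},
Springer Lec.\ Notes Math.\ \textbf{304}, 1972.

\bibitem[C]{Co}
G.~Cooke,
``Replacing homotopy actions by topological actions'',
\textit{Trans.\ AMS} \textbf{237} (1978), pp.\ 391--406.

\bibitem[DJ]{DJ}
M.W.~Davis \& T.~Januszkiewicz,
``Convex polytopes, Coxeter orbifolds and torus actions'',
\textit{Duke Math.\ J.} \textbf{62} (1991), pp.\ 417--451.

\bibitem[DKS]{DKS}
W.G.~Dwyer, D.M.~Kan \& J.H.~Smith,
``Homotopy commutative diagrams and their realizations'',
\textit{J.\ Pure Appl.\ Alg.} \textbf{57} (1989), pp.\ 5--24.

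\bibitem[EM]{EM}
S.~Eilenberg \& S.~Mac Lane,
``Cohomology theory in abstract groups, II'',
\textit{Ann.\ Math.\ (2)} \textbf{48} (1947), pp.\ 326--341.

\bibitem[FH]{FH}
P.~Freyd \& A.~Heller,
``Splitting homotopy idempotents, II'',
\textit{J.\ Pure Appl.\ Alg.} \textbf{89} (1993), pp.\ 93--106.

\bibitem[HNP]{HNP}
Y.~Harpaz, J.~Nuiten \& M.~Prasma,
``The abstract cotangent complex and Quillen cohomology of enriched categories'',
arXiv:1612.02608.

\bibitem[HP]{HP}
A.A.~Husainov \& A.~Pancar,
``Methods of calculating cohomological and Hochschild-Mitchell dimensions of
finite partially ordered sets'',
\textit{Homology Homotopy Appl.} \textbf{3} (2001), pp.\ 101--110.

\bibitem[K]{K}
M.~K\"unzer,
``On lifting stable diagrams in Frobenius categories'', arXiv:math/0509056.

\bibitem[L]{L}
J.~Lurie,
\textit{Higher Topos Theory},
Ann.\ Math.\ Studies \textbf{170}, Princeton U.\ Press, 2009.

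\bibitem[M]{M}
B.~Mitchell,
``Rings with several objects'',
\textit{Adv.\ Math.} \textbf{8} (1972), pp.\ 1--161.

\bibitem[Q]{Q}
D.~Quillen,
``Higher algebraic $K$-theory, I'',
in Springer Lec.\ Notes Math.\ \textbf{341}, 1973, pp.\ 85--147.

\bibitem[S]{S}
G.B.~Segal,
``Classifying spaces and spectral sequences'',
\textit{Publ.\ Math.\ IH\'ES} \textbf{34} (1968), pp.\ 105--112.

\end{thebibliography}
\end{document}
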